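\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sq}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Talagrand's inequality for diffusions with continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every uniformly elliptic diffusion in $\R^d$ with a bounded, uniformly continuous diffusion matrix and a bounded measurable drift satisfies Talagrand's $T_2$ inequality on the path space w.r.t.\ the $L^p$-norm, for all finite $p$. The modulus of continuity is arbitrary, and small discontinuities are allowed. For the maximum norm the inequality can fail in this class, and we obtain it up to an arbitrarily small loss in the exponent.

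These equations need not have strong solutions, so the driving Brownian motion cannot be used to build couplings. Instead we resample the path on all dyadic time scales and show that the effect of the rough coefficient is governed by a Carleson measure.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Notation}
Let $\Omega=C([0,T],\R^d)$, with canonical process $X$ and filtration $(\cF_t)$. For $p\in[1,\infty]$ write $\|\cdot\|_p$ for the norm of $L^p(dt)$ and $p'$ for the conjugate exponent. For $\mu,\nu\in\mathcal P(\Omega)$ put
\[
\cW_{2,p}(\mu,\nu)^2:=\inf_\pi\int\|\omega-\eta\|_p^2\,\pi(d\omega,d\eta)
\quad\text{and}\quad
H(\nu|\mu):=\int\log\frac{d\nu}{d\mu}\,d\nu,
\]
where $\pi$ runs through the couplings of $\mu$ and $\nu$, and $H(\nu|\mu)=\infty$ unless $\nu\ll\mu$. We say that
\[
\mu\text{ satisfies }T_2(C)\text{ in }L^p\quad\text{if}\quad \cW_{2,p}(\mu,\nu)^2\le C H(\nu|\mu)\text{ for all }\nu\in\mathcal P(\Omega).
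\]
A \emph{cylinder function} is a map $F=f(\int X\cdot\varphi_1\,dt,\dots,\int X\cdot\varphi_n\,dt)$, where $f\in C_b^\infty(\R^n)$ and the $\varphi_i$ are bounded and measurable with compact support. Its gradient is the random function $\nabla F(t):=\sum_i\partial_if\,\varphi_i(t)$.

\subsection{Main results}
We consider
\begin{equation}\tag{SDE}\label{eq:sde}
X_t=x+\int_0^tb(u,X_u)\,du+\int_0^t\sigma(u,X_u)\,dW_u\quad\text{for }t\in[0,T]
\end{equation}
in $\R^d$, with Borel coefficients, and set $a:=\sigma\sigma^\top$. By the theorem of Stroock and Varadhan \cite{SV}, the law of $X$ is well defined as soon as $a$ is bounded, continuous and elliptic and $b$ is bounded. The available proofs of $T_2$ need much more, namely a (weak) derivative of $\sigma$. We show that no derivative, not even of fractional order, is needed.

\subsubsection{The transportation inequality}\hfill

\begin{theorem}[$T_2$ for Stroock--Varadhan diffusions]\label{thm:main}
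For all $d\in\mathbb N$ and $p\in[1,\infty)$ there is $\delta_0>0$ with the following property. Assume that, for some $\lambda,\rho>0$,
\begin{enumerate}[(A)]
\item $\lambda\Id\le a\le\lambda^{-1}\Id$ and $b$ is bounded,
\item $|a(t,y)-a(s,z)|\le\delta_0\lambda$ whenever $|t-s|+|y-z|\le\rho$.
\end{enumerate}
Then \eqref{eq:sde} has a unique weak solution, and
\[\text{the law $\mu$ of $X$ satisfies $T_2(C)$ in $L^p$,}\]
where $C$ depends only on $d,p,T,\lambda,\rho$ and $\sup|b|$. In particular, if {\rm(A)} holds and $a$ is uniformly continuous, then $\mu$ satisfies $T_2$ in $L^p$ for every $p<\infty$.
\end{theorem}

Since $T_2$ is equivalent to dimension-free Gaussian concentration \cite{Goz}, we get the following.

\begin{corollary}\label{cor:conc}
In the setting of Theorem \ref{thm:main} there is $c>0$ such that
\[\mu^n\Big(\Big|F-\int F\,d\mu^n\Big|>r\Big)\le2e^{-cr^2}\]
for all $n\ge1$, $r>0$ and all $F\colon\Omega^n\to\R$ which are $1$-Lipschitz for the norm $(\sum_i\|\omega_i\|_p^2)^{1/2}$.
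\end{corollary}

This applies, for instance, to $F=\sqrt n\,\cW_{2,p}(\frac1n\sum_i\delta_{\omega_i},\mu)$.

\begin{example}
Barlow \cite{Bar} found one-dimensional equations with continuous, non-degenerate $\sigma$ and no strong solution, so Theorem \ref{thm:main} reaches beyond pathwise uniqueness. It also covers every measurable $a$ with $|a-\Id|\le\delta_0/4$. Finally, if $Y_t=u(t,X_t)$ with $u$ uniformly Lipschitz in space, as for a Markovian backward equation with Lipschitz decoupling field, then $(X,Y)$ inherits the inequality by \cite[Lemma 2.1]{DGW}.
\end{example}

\subsubsection{The maximum norm}\hfill

\begin{corollary}\label{cor:sup}
If {\rm(A)} holds and $a$ is uniformly continuous, then for every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that
\[\cW_{2,\infty}(\mu,\nu)^2\le C_\varepsilon\big(H(\nu|\mu)^{1-\varepsilon}+H(\nu|\mu)\big)\quad\text{for all }\nu\in\mathcal P(\Omega).\]
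\end{corollary}

\begin{remark}[Sharpness]
One can take neither $p=\infty$ in Theorem \ref{thm:main} nor $\varepsilon=0$ in Corollary \ref{cor:sup}. Indeed, $T_2$ in $L^\infty$ implies $T_2$, and hence a Poincar\'e inequality, for the law of $X_T$. Fabes and Kenig \cite{FK} constructed a uniformly continuous elliptic coefficient in dimension one for which this law is singular. By Muckenhoupt's criterion \cite{Mu}, a singular law on $\R$ with full support has no Poincar\'e inequality.
\end{remark}

Our constants are not explicit and depend on $d$. We make no claim for measurable $a$ with large oscillation.

\subsubsection{A Poincar\'e inequality for bridges}\hfill\\
Most of the work goes into the following a priori estimate. Let $P_{t,x}$ be the law of the driftless diffusion with matrix $a$ started from $x$ at time $t$, and let $E_I$ denote conditional expectation given the path outside the interior of the interval $I$.

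\begin{theorem}[Bridges]\label{thm:bridge}
Let $p\in[2,\infty)$ and $q\in(1,p')$. There are $\delta,C>0$, depending only on $d,p,q$, such that if $a$ is smooth with bounded derivatives and $|a-\Id|\le\delta$, then
\[\|F-E_{[0,\tau]}F\|_{L^q(P_{0,x})}\le C\tau^{\frac12+\frac1p}\Big(E_{0,x}\int_0^\tau|\nabla F(t)|^{p'}dt\Big)^{1/p'}\]
for all $\tau>0$, $x\in\R^d$ and all cylinder functions $F$.
\end{theorem}

Here is the idea. On an interval $J$ we approximate $F$ by an affine functional with linear part $G_J\cdot\int_JX\,dt$, and call the normalized error $o_J$. For Brownian motion, the slopes $G_J$ form a martingale along a random sequence of intervals shrinking to a point $t$, with limit $\nabla F(t)$. For rough $a$ they acquire a drift of size $\kappa_Jo_J$, where $\kappa_J$ measures how far $a(\cdot,X)$ is from a constant on $J$ in a weak norm. The $\kappa_J$ need not be summable. However, since $a$ is bounded, their squares form a Carleson measure. As the $o_J$ are in turn controlled by the increments of $G_J$, the slopes can be estimated like the solution of a linear backward equation with a small BMO coefficient.

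\subsection{Related literature}
Talagrand \cite{Tal} proved $T_2$ for Gaussian measures, and Feyel and \"Ust\"unel \cite{FU} for the Wiener measure. The study of diffusions goes back to Djellout, Guillin and Wu \cite{DGW}, who worked in $L^2$. The maximum norm is treated in \cite{Pal,Ust} under Lipschitz or dissipativity conditions.

Our starting point is the paper of Bartl and Tangpi \cite{BT}, who allowed drifts that are measurable in space, for $d=1$ and Lipschitz $\sigma$. The closest later result we know is due to Bahlali, Mouchtabih and Tangpi \cite{BMT}. It covers measurable drifts in any dimension when $\sigma$ is continuous and $\nabla\sigma\in L^{2(d+1)}_{\rm loc}$. Suo, Yuan and Zhang \cite{SYZ} obtain $T_2$ for Dini drifts and $\sigma\in C^2$, and $T_1$ for singular drifts. Bayraktar and Lim \cite{BL} prove adapted inequalities for Lipschitz coefficients. These results concern stronger distances than Theorem \ref{thm:main}, and all of them deal with equations that have strong solutions. Without regularity of $\sigma$, Gaussian integrability gives Corollary \ref{cor:sup} with $\varepsilon=1/2$, see \cite{BV}.

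Several of our tools are borrowed. Comparing resampling on different scales is familiar from spin systems \cite{LY}, and improving affine approximations from scale to scale comes from elliptic regularity \cite{AL,Caf}. Carleson conditions on coefficients appear in \cite{FKP}. Lemma \ref{lem:kernel} is a perturbative version of Escauriaza's bounds \cite{Esc}, and Lemma \ref{lem:crude} follows the principle that hyperboundedness and positivity yield a spectral gap \cite{Aid}. Section \ref{sec:main} uses the martingale method of \cite{CHL}, the transport--$\chi^2$ inequality of \cite{Din}, and a truncation of the density in the spirit of \cite{CG}.

\subsection{Organization of the paper}
Section \ref{sec:single} contains estimates which involve finitely many scales. Section \ref{sec:multi} combines them to prove Theorem \ref{thm:bridge}. Theorem \ref{thm:main} and Corollary \ref{cor:sup} are derived in Section \ref{sec:main}.

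\section{Preliminary estimates for bridges}\label{sec:single}

In this section and the next, $a$ is defined on $\R\times\R^d$, is smooth with bounded derivatives, and satisfies $|a-\Id|\le\delta$. Every statement is understood to hold for $\delta$ below a threshold which depends on $d,p,q$ and on the parameters in that statement. Constants do not depend on $a$ unless we say so. The class of coefficients is invariant under translations and parabolic scaling, which we use freely.

Let $\cL=\partial_t+\frac12a:\nabla^2$, let $\Gamma(s,x;t,y)$ be the transition density, and let $\gamma_t$ be the density of $N(0,t\Id)$. We use two classical facts, see \cite[Chapter VII]{Lie}. The first is the \emph{interior estimate}, a consequence of the $W^{2,k}$-theory for nearly constant coefficients. It says that on $[0,1/2]\times B_{1/2}$, a H\"older norm of $u$ and the $C^{1,1/2}$-norms of $u(t,\cdot)$ are bounded by $C\sup_{[0,1)\times B_1}(|u|+|\cL u|)$. The second is the Krylov--Safonov Harnack inequality in chained form: if $u\ge0$ and $\cL u=0$ on $(-\infty,r)\times\R^d$, then
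\begin{equation}\label{eq:harnack}
u(t,y)\le u(s,x)\Big(\frac{r-s}{r-t}\Big)^{C_0}\exp\Big(C_0+C_0\frac{|x-y|^2}{t-s}\Big)\quad\text{for }s<t<r,
\end{equation}
with $C_0=C_0(d)$. The symbol $e^{\pm c}$ stands for a factor in $[e^{-c},e^c]$.

\begin{lemma}\label{lem:kernel}
Let $\eta\in(0,1/4]$ and $w(t,y):=\Gamma(t-1,y;t,y)/\gamma_1(0)$. Then
\[\Gamma(s,x;t,y)=w(t,y)\,\gamma_{t-s}(y-x)\,e^{\pm\eta(1+|x-y|^2)}\quad\text{for }\eta\le t-s\le1.\]
As $\delta\to0$, the measures $w(t,x+z)\,dz$ converge vaguely to Lebesgue measure, uniformly in $t,x$ and $a$.
\end{lemma}

\begin{proof}
Fix $(t,y)$ and put $h(\tau,x):=\Gamma(t-\tau,y+x;t,y)$. Call $\tau$ regular if, for some $c>0$ and all $x$,
\[\tfrac c3e^{-|x|^2/\tau}\le h(\tau,x)\le3ce^{-|x|^2/(4\tau)}.\]
If $v_\pm(\tau)>0$ is affine with slope $1\pm\delta$ and $\alpha_\pm=\frac{d(1\mp\delta)}{2(1\pm\delta)}$, then direct differentiation shows that $g_\pm:=v_\pm^{-\alpha_\pm}e^{-|x|^2/(2v_\pm)}$ are a super- and a subsolution of the equation for $h$.

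Assume that $\tau=\delta$ is regular, and take $v_+(\delta)=2\delta$ and $v_-(\delta)=\delta/2$. Since $\delta^\delta\to1$, comparison shows that a multiple of $h$ lies between $g_-/C$ and $Cg_+$ for $\tau\ge\delta$. Along any sequence with $\delta\to0$, the interior estimate yields a subsequence of these multiples which converges locally uniformly. The limit is caloric and lies between $\gamma_\tau/C'$ and $C'\gamma_\tau$, so by Widder's representation theorem it is a multiple of $\gamma_\tau$. This gives the claimed bound for $x$ in a compact set, and the barriers give it for large $x$. In particular $\tau=1$ is regular.

By scaling, $\tau$ is therefore regular whenever $\delta\tau$ is. It remains to see that, for fixed smooth $a$, all small $\tau$ are regular. Start the barriers at a small multiple of $\tau$ from the classical Gaussian bounds, whose constants depend on $a$. This gives
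\[C_a^{-1}e^{-2|x|^2/(3\tau)}\le\tau^{d/2}h(\tau,x)\le C_ae^{-|x|^2/(3\tau)}\quad\text{for }\tau\le1.\]
Moreover, by the parametrix expansion, $\tau^{d/2}h(\tau,\sqrt\tau\,\cdot)$ tends locally uniformly to the density of $N(0,a(t,y))$ as $\tau\to0$. The two facts together give regularity.

The last claim follows from the first, because the law of $X_t-x$ under $P_{t-1,x}$ tends to $N(0,\Id)$ as $\delta\to0$.
\end{proof}

For an interval $I=[l_I,r_I]$, let $P_I$ be the kernel which keeps the path outside $I$ and resamples it inside according to the bridge. We write $E_I$, $\Cov_I$ and $\|\cdot\|_{k,I}$ for expectation, covariance and $L^k$-norm under $P_I$. Note that $E_IE_J=E_I$ for $J\subset I$. Put
\[N_IF:=\|F-E_IF\|_{q,I},\qquad M_I:=\frac{|X_{r_I}-X_{l_I}|}{|I|^{1/2}},\qquad U_I:=e^{M_I^2/12}.\]

For the rest of this section let $I=[0,1]$, let $K$ be even, and put $t_i=i/K$ and $Z_i:=X_{t_i}-(1-t_i)X_0-t_iX_1$. By Lemma \ref{lem:kernel}, for any $\eta>0$ the density of $(Z_i)_{0<i<K}$ under $P_I$ is
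\begin{equation}\label{eq:density}
e^{\pm\eta(1+M_I^2+|z|^2)}\,\gamma^K(z)\prod_iw_i(z_i).
\end{equation}
Here $\gamma^K$ is the corresponding density for the Brownian bridge, and each $w_i$ gives mass between $1/C$ and $C$ to all unit balls. For bounded $M_I$, the vector $Z$ converges to its Gaussian counterpart as $\delta\to0$, together with all moments.

\begin{lemma}\label{lem:lyap}
If $J=[t_i,t_j]$ has length at most $1/2$, then
\begin{equation}\label{eq:lyap}
E_IU_J\le C_KU_I^{4/5}.
\end{equation}
For all dyadic intervals $J\subset I$, all $t\in I$ and $k<\infty$,
\begin{equation}\label{eq:moments}
E_IU_J\le CU_I\quad\text{and}\quad\|X_t-(1-t)X_0-tX_1\|_{k,I}\le C_k(1+M_I).
\end{equation}
\end{lemma}

\begin{proof}
With $\zeta=|Z_j-Z_i|/|J|^{1/2}$ we have $M_J^2\le\frac34M_I^2+3\zeta^2$, and \eqref{eq:density} gives $E_Ie^{\zeta^2/4}\le C_Ke^{\eta M_I^2}$. This proves \eqref{eq:lyap}. Iterating the case $K=2$ with Jensen's inequality gives the first bound in \eqref{eq:moments}, and thus $\|M_J\|_{k,I}\le C_k(1+M_I)$. The second follows by dyadic chaining.
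\end{proof}

We now compare resampling on $I$ with resampling on $A_i:=[t_{i-1},t_{i+1}]$. For $F\in L^q(P_I)$ put
\[n_i:=\|F-E_{A_i}F\|_{q,I}\quad\text{and}\quad D:=\sum_{i=1}^{K-1}n_i.\]
In the next two proofs we abbreviate $\|\cdot\|_{k,I}$ to $\|\cdot\|_k$.

\begin{lemma}\label{lem:crude}
Let $K\ge4$ and $\eta>0$. There is $q_+>q$ such that, if $E_IF=0$, then
\[N_IF\le C_Ke^{\eta M_I^2}D,\]
and there is $g$ with $\|F-g\|_{q,I}\le D$ and $\|g\|_{q_+,I}\le C_Ke^{\eta M_I^2}N_IF$.
\end{lemma}

\begin{proof}
Let $f:=(\prod_{i\text{ odd}}E_{A_i})F$, a function of $Z_{\rm even}$, and let $g:=(\prod_{i\text{ even}}E_{A_i})f=E_I[f|Z_{\rm odd}]$. By telescoping, $\|F-f\|_q$ and $\|F-g\|_q$ are at most $D$.

Let $\pi$ be the product of the laws of $Z_{\rm even}$ and $Z_{\rm odd}$, and let $k$ be the density of their joint law w.r.t.\ $\pi$. For a non-degenerate Gaussian vector, $\int k^\beta d\pi$ is a Gaussian integral which is finite for $\beta=0$ and $\beta=2$, hence also for nearby $\beta$. By \eqref{eq:density}, our $k$ differs from the Gaussian one by a factor $C_K^{\pm1}e^{\pm\eta'(M_I^2+|z|^2)}$, with $\eta'$ as small as we like. So there is $\varepsilon=\varepsilon(K)\in(0,1)$ with
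\[\int(k^{2+\varepsilon}+k^{-\varepsilon})\,d\pi\le B.\]
Here and below $B$ denotes a bound of the form $C_Ke^{C_K\eta'M_I^2}$.

Thus $f\mapsto g$ has norm at most $B$ from $L^{(2+\varepsilon)'}$ to $L^{2+\varepsilon}$. It is also a contraction on $L^1$. By interpolation, $\|g\|_{q_+}\le B\|f\|_{q_-}$ for some $1<q_-<q<q_+$, which is the second claim.

With $\varepsilon_1=q\varepsilon/(1+\varepsilon)$, H\"older's inequality gives $\|f-g\|_{L^{\varepsilon_1}(\pi)}\le B\|f-g\|_q\le2BD$. Under $\pi$, the variable $g$ is centered and independent of $f$. Interpolating between $\varepsilon_1$ and $q$, we find $\vartheta\in(0,1)$ with
\[\|f\|_{q_-}\le\|f-g\|_{L^{q_-}(\pi)}\le(2BD)^\vartheta(2\|f\|_q)^{1-\vartheta}.\]
Hence $\|f\|_q\le2D+\|g\|_q\le2D+BD^\vartheta\|f\|_q^{1-\vartheta}$, and Young's inequality gives the first claim.
\end{proof}

The next lemma gives a much better dependence on $K$, at the price of an extra term which will only involve slopes. Let $I_i:=[t_{i-2},t_{i+2}]$ and $Y_i:=\sqrt K(2X_{t_i}-X_{t_{i-1}}-X_{t_{i+1}})$.

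\begin{lemma}\label{lem:fine}
There is $C=C(d,q)$ such that, for all $K\ge8$ and $L\ge1$, on $\{M_I\le L\}$,
\[N_IF\le C(\log K)\,D+CK\sum_{i=2}^{K-2}\|\Cov_{I_i}(Y_i,F)\|_{q,I}.\]
\end{lemma}

\begin{proof}
Assume $E_IF=0$. Write $E^j:=E_I[\,\cdot\,|\cF_{t_j}]$ and $B_j(R):=\{|X_{t_j}-X_0|\le R\}$. By Lemma \ref{lem:crude} and H\"older's inequality, we can fix $R=R(K,L)$ such that $B:=\bigcap_jB_j(R)$ satisfies
\begin{equation}\label{eq:offB}
\|F1_{B^c}\|_q\le D+\tfrac14\|F\|_q.
\end{equation}
On $B$ we estimate the increments $E^{j+1}F-E^jF$ one by one. For $j\ge K-2$ their norm is at most $2n_{K-1}$. So let $j\le K-3$, and fix $\varepsilon>0$.

\emph{Step 1.} Define
\begin{equation}\label{eq:innov}
\xi_j:=\sqrt K\Big(X_{t_{j+1}}-X_{t_j}-\frac{X_1-X_{t_j}}{K-j}\Big)=\sum_{i=j+1}^{K-1}\frac{K-i}{K-j}\,Y_i,
\end{equation}
and $\xi_{j+1}$ likewise. For the Brownian bridge these are independent centered Gaussians with covariance at most $\Id$, and $\xi_{j+1}$ has covariance $c\,\Id$ with $c=1-1/(K-j-1)$. Put $f:=E^{j+2}E_{A_{j+1}}F$. Given $\cF_{t_j}$, this is a function of $X_{t_{j+2}}$, that is, of $\zeta:=c\xi_j+\xi_{j+1}$. Write $u(\xi_j)=E^{j+1}f$ and $v(\xi_j)=E^{j+1}[f\xi_{j+1}]$. We claim that for every $R_1$ there is $R_2$ such that, on $B_j(R)$ and with all norms conditional on $\cF_{t_j}$,
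\begin{equation}\label{eq:twostep}
\|(u-E^jf)1_{\{|\xi_j|\le R_1\}}\|_q\le C\|v1_{\{|\xi_j|\le R_2\}}\|_q+\varepsilon\|f\|_q.
\end{equation}
Here $C$ is the constant in the Gaussian $L^q$-Poincar\'e inequality.

Otherwise there are counterexamples $f_n$ of norm one, with $\delta\to0$ and $R_2\to\infty$. The laws $\lambda_n$ of $\zeta$ converge to a Gaussian law $\lambda_\infty$. Along a subsequence, $f_n\lambda_n\to f_\infty\lambda_\infty$ weakly, with $f_\infty\in L^q(\lambda_\infty)$. Consider the conditional density of $\zeta$ given $\xi_j$, taken w.r.t.\ $\lambda_n$. All factors $w$ cancel in it. By Lemma \ref{lem:kernel} it converges to its Gaussian counterpart, locally uniformly and with a Gaussian bound in $\zeta$ for bounded $\xi_j$. So $u_n$ and $v_n$ converge locally uniformly to the Gaussian expressions $u_\infty,v_\infty$ built from $f_\infty$. Integration by parts gives $v_\infty=\nabla u_\infty$, and in the limit we contradict the Gaussian Poincar\'e inequality.

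On $B$ the variable $\xi_j$ is bounded. Replacing $F$ by $E_{A_{j+1}}F$ and integrating \eqref{eq:twostep}, we obtain $R_3=R_3(K,L,\varepsilon)$ such that, with $B':=B_{j+1}(R_3)$,
\[\|(E^{j+1}F-E^jF)1_B\|_q\le2n_{j+1}+C\|v1_{B'}\|_q+\varepsilon\|F\|_q.\]

\emph{Step 2.} On $B'$ and for small $\delta$, the $L^{q'}$-norms of $\xi_{j+1}$ and of $Y_i$, $i\ge j+2$, conditional on $\cF_{t_{j+1}}$, are at most $C(d,q)$. So replacing $v$ by $E^{j+1}[F\xi_{j+1}]$ costs at most $Cn_{j+1}$. We expand $\xi_{j+1}$ as in \eqref{eq:innov}. If $J\in\{A_i,I_i\}$ is contained in $[t_{j+1},1]$, then
\[E^{j+1}[FY_i]=E^{j+1}\Cov_J(Y_i,F)+E^{j+1}[F\,E_JY_i].\]
For the Brownian bridge $E_JY_i=0$. Hence, by \eqref{eq:density} and \eqref{eq:moments}, the conditional $L^{q'}$-norm of $E_JY_i$ tends to zero with $\delta$, uniformly on $B'$. We take $J=I_i$ for $j+3\le i\le K-2$. For $i\in\{j+2,K-1\}$ we take $J=A_i$, and the first term is $E^{j+1}[(F-E_{A_i}F)Y_i]$, whose norm on $B'$ is at most $Cn_i$. Altogether $\|(E^{j+1}F-E^jF)1_B\|_q$ is bounded by
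\[C\Big(n_{j+1}+n_{j+2}+\frac{n_{K-1}}{K-j-1}+\sum_i\|\Cov_{I_i}(Y_i,F)\|_q\Big)+2\varepsilon\|F\|_q.\]
Take $\varepsilon=1/(8K)$, sum over $j$ and add \eqref{eq:offB}.
\end{proof}

\section{The proof of Theorem \ref{thm:bridge}}\label{sec:multi}

Fix $\bar q\in(q,p')$ and define $m$ by $1/q=1/m+1/\bar q$.

\subsection{Blocks}
A \emph{block} of level $k\ge0$ is an interval $J=[c-2h,c+2h]$ with $h=2^{-k}$ and $c\in h\mathbb Z$. Let $\cD_\ell(J)$ be the set of blocks of level $k+\ell$ contained in $J$; it has at most $2^{\ell+2}$ elements. The three \emph{children} of $J$ are the blocks of level $k+1$ centered at $c-h/2$, $c$ and $c+h/2$. The \emph{descending chain} $(J_\ell)_{\ell\ge0}$ moves to these children with probabilities $\frac14,\frac12,\frac14$, independently of the path. Put
\[y_J:=h^{-2}(2X_c-X_{c-h}-X_{c+h}).\]
A direct computation shows that, for every fixed path, $(y_{J_\ell})$ is a martingale.

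Let $L$ be a large constant. A block is \emph{good} if $M_J\le L$, and \emph{bad} otherwise. Put $\varsigma:=\min\{\ell\ge1:J_\ell\text{ is good}\}$. We extend $P_I$ so that it also carries the chain started at $J_0=I$. The letter $\theta$ denotes quantities which depend only on $d,p,q,L$ and tend to zero as $L\to\infty$.

\begin{lemma}\label{lem:bad}
For every block $I$ we have $P_I(\varsigma>\ell)\le CU_I\theta^\ell$. If $I$ is bad and $F\in L^{\bar q}(P_I)$, then
\[N_IF\le U_I^{\frac1{10m}}\sum_{\ell\ge1}\theta^\ell\sum_{J\in\cD_\ell(I)}\|1_{\{J\text{ good}\}}N_JF\|_{\bar q,I}.\]
\end{lemma}

\begin{proof}
If $I$ is bad and $J\in\cD_1(I)$, then \eqref{eq:lyap} with $K=8$ gives $E_IU_J\le\theta U_I$. Iteration yields the first claim.

For $A\subset J\subset I$ we have $\|F-E_AF\|_{q,I}\le2\|N_JF\|_{q,I}$. So Lemma \ref{lem:crude} with $K=8$ gives
\[N_IF\le V_I\sum_{J\in\cD_1(I)}\|N_JF\|_{q,I},\quad\text{where }V_I:=CU_I^{1/(100m)}.\]
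Iterate this inequality on the events where the current block is bad. A sequence $I=I^0\supset\dots\supset I^\ell$ of blocks of consecutive levels then receives the weight $\prod_{i<\ell}V_{I^i}1_{\{I^i\text{ bad}\}}$. For bad $I$, \eqref{eq:lyap} and Jensen's inequality give
\[V_I^m\,E_IU_J^{1/10}\le CU_I^{9/100}\le\theta U_I^{1/10}.\]
By induction, the $m$-th moment of the weight is at most $\theta^\ell U_I^{1/10}$. There are $5^\ell$ sequences of length $\ell$. After a change of $\theta$, H\"older's inequality gives the stated sum and shows that the remainder tends to zero.
\end{proof}

Let $\Pi_k$ denote averaging over the dyadic time intervals of length $2^{-k}$. From now on $\bar a$ is a constant symmetric matrix with $|\bar a-\Id|\le\delta$. For a block $J$ of level $k$ put
\[\beta_J(\bar a)^2:=\sum_{j\ge0}2^{-j/4}\frac1{|J|}\int_J\big|\Pi_{k+j}\big(a(\cdot,X)-\bar a\big)\big|^2dt,\]
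and define $\beta_J^\circ(\bar a)$ in the same way, but integrating only over the middle half of $J$. Both are at most $C\delta$. Further put
\[e_J:=E_Jy_J\in\R^d\quad\text{and}\quad a_J:=\Cov_J\Big(y_J,\int_JX\,dt\Big)\in\R^{d\times d}.\]

\begin{lemma}\label{lem:weak}
If $J$ is good, then
\[|a_J-\bar a|+|J|^{3/2}|e_J|\le C_L\big(E_{l_J,X_{l_J}}\beta_J^\circ(\bar a)^2\big)^{1/2}.\]
In particular $|a_J-\Id|\le1/2$.
\end{lemma}

\begin{proof}
We may take $J=[-2,2]$, $X_{-2}=0$ and $X_2=x_*$. Put
\[\Psi(t,x):=\frac{\Gamma(t,x;2,x_*)}{\Gamma(-2,0;2,x_*)},\qquad\Phi(t,x):=\Psi(t,x)\,E\Big[\int_t^2X\,du\,\Big|\,X_t=x,\,X_2=x_*\Big].\]
Then $\cL\Psi=0$ and $\cL\Phi=-x\Psi$. By Lemmas \ref{lem:kernel} and \ref{lem:lyap}, the functions $\Psi$, $x\Psi$ and $\Phi$ are bounded by $C_L$ for $t\in[1,3/2]$. So $\Psi(1,\cdot)$ and $\Phi(1,\cdot)$ are bounded by $C_L$ in $C^{1,1/2}(\R^d)$.

We work under $P_{-2,0}$; on $\cF_1$ the bridge has density $\Psi(1,X_1)$. For $t\in[-1,1]$ consider the martingale
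\[\mathbf X_t:=\Big(X_t,\ -\int_{-1}^t\mathrm{sgn}(u)\,dX_u,\ \int_{-2}^tX_u\,du+(1-t)X_t\Big).\]
It satisfies $d\mathbf X=B_t\,dX$ with $B_t=(\Id,-\mathrm{sgn}(t)\Id,(1-t)\Id)^\top$. The quantities $e_J$ and $E_J[y_J\otimes\int_JX]-\bar a$ equal $Ef(\mathbf X_1)$ for
\[f(x,y,s)=y\Psi(1,x)\quad\text{and}\quad f(x,y,s)=y\otimes\big(s\Psi(1,x)+\Phi(1,x)\big)-\bar a\Psi(1,x),\]
respectively. As $|E_J\int_JX|\le C_L$, it suffices to bound these two expectations.

Let $f_t(\mathbf x):=Ef(\mathbf x+\int_t^1B_u\bar a^{1/2}dW_u)$. For $t=-1$, the second component of the Gaussian increment is independent of the first, and its covariance with the third is $\bar a$. Hence $f_{-1}(x,0,s)=0$ in both cases. It\^o's formula, applied to each entry of $f$, gives
\[Ef(\mathbf X_1)=\frac12E\int_{-1}^1(a(t,X_t)-\bar a):\Theta_t\,dt,\quad\text{where }\Theta_t:=B_t^\top\nabla^2f_t(\mathbf X_t)B_t.\]
The function $f$ is a polynomial in $(y,s)$ with $C^{1,1/2}$ coefficients in $x$. Heat kernel smoothing in $x$ therefore gives
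\[|\nabla^if_t|\le C_L(1+|y|+|s|)^2(1-t)^{\frac34-\frac i2}\quad\text{for }i=2,3,4,\]
and the backward equation gives $|\partial_t\nabla^2f_t|\le C|\nabla^4f_t|$. Consequently $\|\Theta_t\|_{L^2}\le C_L(1-t)^{-1/4}$ and, for $u<t$ of equal sign,
\[\|\Theta_t-\Theta_u\|_{L^2}\le C_L(t-u)^{1/2}(1-t)^{-3/4}.\]
Using the first bound on $[1-2^{-j},1]$ and the second elsewhere, we get $\|\Theta-\Pi_j\Theta\|\le C_L2^{-j/4}$ in $L^2(dt\otimes P)$. Expanding $\Theta$ in the differences $(\Pi_j-\Pi_{j-1})\Theta$ yields
\[|Ef(\mathbf X_1)|\le C_L\sum_{j\ge0}2^{-j/4}\|\Pi_j(a(\cdot,X)-\bar a)\|_{L^2([-1,1]\times P)},\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Slopes and their errors}
Fix a cylinder function $F$. By approximation we may assume that the $\varphi_i$ are Lipschitz. For good $J$ define
\[G_J:=a_J^{-1}\Cov_J(y_J,F)\quad\text{and}\quad o_J:=|J|^{-3/2}N_J\Big(F-G_J\cdot\int_JX\,dt\Big).\]
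For bad $J$ put $G_J:=E_JG_{J_\varsigma}$ and $o_J:=0$. All these are functions of the path outside the interior of $J$. Further put
\[\Delta_J:=\sum_{J'\text{ child of }J}|G_{J'}-G_J|\quad\text{and}\quad d_J:=E_JG_{J_1}-G_J.\]
Then $d_J=E_JG_{J_\varsigma}-G_J$, which vanishes for bad $J$. For good $J$ and $g\in\R^d$,
\begin{equation}\label{eq:slope}
a_J(G_J-g)=\Cov_J\Big(y_J,F-g\cdot\int_JX\Big),\qquad\|y_J\|_{q',J}\le C_L|J|^{-3/2}.
\end{equation}

We record a qualitative bound. Let $g$ be the value of $\nabla F$ at the center of $J$, evaluated on the path which is interpolated linearly over $J$. Taylor's formula and \eqref{eq:moments} give $N_J(F-g\cdot\int_JX)\le C_{F,L}|J|^{5/2}$ for good $J$, and hence
\begin{equation}\label{eq:apriori}
|G_J-g|+o_J\le C_{F,L}|J|.
\end{equation}
So all $G_J$ are bounded, and $G_J\to\nabla F(t)$ along good blocks shrinking to $t$.

Let $I_*=[-2,2]$ and fix the path outside $I_*$. To treat all blocks in $I_*$ at once, we take three independent variables: $t$ uniform on $I_*$, $u$ uniform on $[0,1)$, and $X$ with law $P_{I_*}$. Let $\lfloor\cdot\rfloor_k$ denote rounding down to $2^{-k}\mathbb Z$, and let $J(k)$ be the block of level $k$ centered at $\lfloor t+u\rfloor_k-\lfloor u\rfloor_k$. Given $t$, the center equals $c$ with probability $(1-2^k|t-c|)_+$. Let $\cH_k$ be generated by $\lfloor t+u\rfloor_k$, $\lfloor u\rfloor_k$ and the path outside the interior of $J(k)\cap I_*$. The stopping time $k_0:=\min\{k:J(k)\subset I_*\}$ is a.s.\ finite. On $\{k\ge k_0\}$ and given $\cH_k$, the path and the sequence $(J(k+\ell))_\ell$ have law $P_{J(k)}$.

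For random variables $f_J$ indexed by blocks, define
\[\sq f:=\Big\|\Big(\sum_{k\ge k_0}|f_{J(k)}|^2\Big)^{1/2}\Big\|_{L^{p'}}\quad\text{and}\quad(T_\ell f)_I:=2^{-\ell}\sum_{J\in\cD_\ell(I)}\|f_J\|_{\bar q,I}.\]
We use two vector-valued inequalities. For $\alpha,\beta\in(1,\infty)$, the map $(\psi_k)\mapsto(E[\psi_k|\cH_k])$ is bounded on $L^\alpha(\ell^\beta)$ for any filtration (Stein \cite{Ste}). So is $(\psi_k)\mapsto(\mathcal M\psi_k)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator (Fefferman--Stein \cite{FS}). They imply that
\begin{equation}\label{eq:T}
\sq{T_\ell f}\le C_1\sq f\quad\text{for all }\ell\ge0.
\end{equation}
Indeed, put $\psi_j(t):=\int_0^11_{\{j\ge k_0\}}|f_{J(j)}|^{\bar q}du$. For a block $I\subset I_*$ of level $k$ and $t\in I$, we have $2^{-\ell}\sum_{J\in\cD_\ell(I)}|f_J|^{\bar q}\le C\mathcal M\psi_{k+\ell}(t)$. Hence $(T_\ell f)_{J(k)}^{\bar q}\le CE[\mathcal M\psi_{k+\ell}|\cH_k]$ for $k\ge k_0$. Now apply both inequalities with $\alpha=p'/\bar q$ and $\beta=2/\bar q$, and then Jensen's inequality in $u$.

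\begin{lemma}\label{lem:excess}
If $L$ is large enough, then $\sq o\le C_L\sq\Delta$.
\end{lemma}

\begin{proof}
Let $I$ be good, scaled to length one, and put $\tilde F:=F-G_I\cdot\int_IX$. Apply Lemma \ref{lem:fine} with $K=2^{n+2}$, so that the $I_i$ are the elements of $\cD_n(I)$:
\[o_I\le Cn\sum_{J\in\cD_n(I)}\|N_J\tilde F\|_{q,I}+C_n\sum_{J\in\cD_n(I)}\|\Cov_J(y_J,\tilde F)\|_{q,I}.\]
For good $J\in\cD_\ell(I)$ we have
\[N_J\tilde F\le2^{-3\ell/2}\big(o_J+C_L|G_J-G_I|\big)\quad\text{and}\quad|\Cov_J(y_J,\tilde F)|\le2|G_J-G_I|.\]
For bad $J\in\cD_n(I)$ we use $|\Cov_J(y_J,\tilde F)|\le C_n(1+M_J)N_J\tilde F$, Lemma \ref{lem:bad} and H\"older's inequality. The prefactor which arises is bounded independently of $L$, because \eqref{eq:lyap} gives
\[E_I\big[1_{\{J\text{ bad}\}}(1+M_J)^mU_J^{1/10}\big]\le Ce^{-L^2/15}E_IU_J\le C_n.\]
Next, neighboring blocks of equal level have a common child. So we can reach any $J\in\cD_\ell(I)$ by going down through central children and then sideways, which gives
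\[\|G_J-G_I\|_{\bar q,I}\le C\sum_{i\le\ell}2^i(T_i\Delta)_I.\]
Combining these estimates,
\[o_I\le Cn2^{-n/2}(T_no)_I+C_n\sum_{\ell>n}\theta^{\ell-n}(T_\ell o)_I+C_{n,L}\sum_{\ell\ge n}\theta^{\ell-n}\sum_{i\le\ell}2^i(T_i\Delta)_I.\]
This also holds for bad $I$, as then $o_I=0$. Fix $n$ with $CC_1n2^{-n/2}\le1/4$. Then take $L$ so large that $\theta\le1/4$ and $2C_1C_n\theta\le1/4$. By \eqref{eq:T} we get $\sq o\le\frac12\sq o+C_L\sq\Delta$, and $\sq o$ is finite by \eqref{eq:apriori}.
\end{proof}

\subsection{The Carleson estimate}
Let $\Lambda$ be a large integer, and put
\[\kappa_I(z)^2:=\inf_{\bar a}E_{l_I-\Lambda|I|,\,z}\,\beta_I(\bar a)^2\quad\text{and}\quad\kappa_I:=\kappa_I(X_{l_I})\le C\delta.\]

\begin{lemma}\label{lem:drift}
If $\Lambda$ and $L$ are large enough, then $|d_I|\le C_{\Lambda,L}\,\kappa_Io_I$.
\end{lemma}

\begin{proof}
We may assume that $I=[0,1]$ is good. Let $\tilde F$ be $F-G_I\cdot\int_IX$, centered under $P_I$. Then $\|\tilde F\|_{q,I}=o_I$ and $E_I[\tilde Fy_I]=0$. By \eqref{eq:moments} we have $\|y_{J_\ell}\|_{2q',I}\le C_L4^\ell$, and $P_I(\varsigma>\ell)\le C_L\theta^\ell$. So for large $L$ we may stop the martingale $(y_{J_\ell})$ at $\varsigma$. Together with \eqref{eq:slope} this gives
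\[0=E_I[\tilde Fy_{J_\varsigma}]=E_I\big[a_{J_\varsigma}(G_{J_\varsigma}-G_I)+e_{J_\varsigma}E_{J_\varsigma}\tilde F\big].\]
Therefore, for every $\bar a$,
\[\bar a\,d_I=E_I\big[(\bar a-a_{J_\varsigma})(G_{J_\varsigma}-G_I)-e_{J_\varsigma}E_{J_\varsigma}\tilde F\big].\]
Write $\epsilon_J:=|a_J-\bar a|+|J|^{3/2}|e_J|$. For good $J$, \eqref{eq:slope} gives $|G_J-G_I|\le C_L|J|^{-3/2}\|\tilde F\|_{q,J}$. Thus
\begin{equation}\label{eq:d}
|d_I|\le C_L\,o_I\sum_{\ell\ge1}2^{3\ell/2}\|1_{\{\varsigma=\ell\}}\epsilon_{J_\ell}\|_{q',I}.
\end{equation}

Let $J\in\cD_\ell(I)$ be good. The function $(s,z)\mapsto E_{s,z}\beta_J^\circ(\bar a)^2$ is a nonnegative solution of $\cL u=0$ for $s<l_J+|J|/4$, and $\beta_J^\circ\le2^\ell\beta_I$. So Lemma \ref{lem:weak} and \eqref{eq:harnack} give
\[\epsilon_J^2\le C_{\Lambda,L}\,2^{(C_0+2)\ell}\exp\Big(\frac{C_0}\Lambda|X_{l_J}-X_0|^2\Big)E_{-\Lambda,X_0}\beta_I(\bar a)^2.\]
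All blocks of the chain have their center in $(1/4,3/4)$, and $P_I\le C_LP_{0,X_0}$ on $\cF_{3/4}$ by Lemma \ref{lem:kernel}. For $\Lambda=\Lambda(d,q)$ large, the exponential is thus bounded by $C_L$ in $L^{q'}(P_I)$. By H\"older's inequality, the $\ell$-th term of the sum in \eqref{eq:d} is at most
\[C_{\Lambda,L}\,2^{(C_0+3)\ell}\,\theta^{(\ell-1)/(2q')}\big(E_{-\Lambda,X_0}\beta_I(\bar a)^2\big)^{1/2}.\]
For large $L$ this is summable. It remains to optimize over $\bar a$.
\end{proof}

We now fix $\Lambda$ and $L$ such that Lemmas \ref{lem:excess} and \ref{lem:drift} hold. They depend only on $d,p,q$.

\begin{lemma}\label{lem:carleson}
If $I$ is good, then $E_I\sum_{\ell\ge0}\kappa_{J_\ell}^2\le C\delta^2$.
\end{lemma}

\begin{proof}
Let $I=[0,1]$, $X_0=0$ and $P:=P_{0,0}$. A bounded number of levels contributes at most $C\delta^2$. So we only consider blocks $J$ with center in $(1/4,3/4)$ and length below a small constant. Put $s_J:=l_J-2\Lambda|J|$, so that $1/5\le s_J<l_J\le3/4$. Let $\bar a_J$ be the average of $a(\cdot,X)$ over the dyadic interval of length $|J|/4$ which ends at $s_J$.

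\emph{Step 1.} We show that
\begin{equation}\label{eq:lag}
E_I\kappa_J^2\le CE\beta_J(\bar a_J)^2.
\end{equation}
Partition $\R^d$ into cubes $Q$ of side $|J|^{1/2}$. Let $A=[s',s_J]$ be a dyadic subinterval of $[0,s_J]$ with $\Lambda'|J|\le|A|\le2\Lambda'|J|$, where $\Lambda'$ is a large multiple of $\Lambda$. For $y,y'\in Q$ and all $x$,
\[\gamma_{l_J-s'}(y-x)\le C\gamma_{|A|}(y'-x)\exp\Big(\frac{|y'-x|^2}{24|A|}\Big).\]
Both parts of Lemma \ref{lem:kernel}, on the scale $l_J-s'$, now give $P_{s',x}(X_{l_J}\in Q)\le CE_{s',x}[1_Q(X_{s_J})U_A]$. Integrating in $x$ and applying \eqref{eq:moments} on $[0,s_J]$, we obtain
\[P(X_{l_J}\in Q)\le CE\big[1_Q(X_{s_J})U_{[0,s_J]}\big]\le CE\big[1_Q(X_{s_J})e^{5|X_{s_J}|^2/12}\big].\]
By Lemma \ref{lem:kernel}, the density of $P_I$ w.r.t.\ $P$ on $\cF_{l_J}$ is at most $Ce^{-|X_{l_J}|^2/2}$. Hence
\[P_I(X_{l_J}\in Q)\le CP(X_{s_J}\in Q).\]
By \eqref{eq:harnack}, $\kappa_J(z)^2\le C\inf_{\bar a}E_{s_J,z'}\beta_J(\bar a)^2$ for $z,z'\in Q$. Since $\bar a_J$ is $\cF_{s_J}$-measurable, summing over $Q$ gives \eqref{eq:lag}.

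\emph{Step 2.} The chain visits a given $J\in\cD_\ell(I)$ with probability at most $2^{-\ell}=|J|$. So it suffices to prove that, for every path,
\[\sum_J|J|\,\beta_J(\bar a_J)^2\le C\|\alpha\|_2^2,\quad\text{where }\alpha:=(a(\cdot,X)-\Id)1_I.\]
For $|J|=4\cdot2^{-k}$, write the function in the definition of $\beta_J$ as
\[(\Pi_{k+j}\alpha-\Pi_k\alpha)+(\Pi_k\alpha+\Id-\bar a_J).\]
By orthogonality, $\sum_k\|\Pi_{k+j}\alpha-\Pi_k\alpha\|_2^2\le j\|\alpha\|_2^2$, which takes care of the first term. The square integral of the second over $J$ is a sum of four terms $|\langle\alpha,\phi\rangle|^2$. Here $\phi=2^{k/2}(1_{A_1}-1_{A_2})$, with dyadic intervals $A_1,A_2$ of length $2^{-k}$ at distance $O(2^{-k})$. These functions have mean zero and at most four jumps. Hence each $\phi$ has a nonzero inner product with only $O(1)$ of them on each level $k'$, and such an inner product is $O(2^{-|k-k'|/2})$. By Schur's test their Gram matrix is bounded, so $\sum_\phi|\langle\alpha,\phi\rangle|^2\le C\|\alpha\|_2^2$.
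\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Write $G_k,o_k,d_k$ for the values at $J(k)$ if $k\ge k_0$, and set them to zero otherwise. Put $\kappa_k:=\kappa_{J(k)}1_{\{k\ge k_0,\ J(k)\text{ good}\}}$. Applying Lemma \ref{lem:carleson} at the first good level from $k\vee k_0$ on, we get
\[E\Big[\sum_{j\ge k}\kappa_j^2\,\Big|\,\cH_k\Big]\le C\delta^2\quad\text{for all }k.\]
Let $V\ge0$ with $\|V\|_{L^p}=1$, and put $V_k^*:=\max_{j\le k}E[V|\cH_j]$. Summation by parts gives
\[E\Big[\sum_{j\ge k}(V_j^*\kappa_j)^2\,\Big|\,\cH_k\Big]\le C\delta^2E[(V_\infty^*)^2|\cH_k].\]
Garsia's lemma \cite{Gar} says that $\|A_\infty\|_{L^r}\le r\|\xi\|_{L^r}$ for $r\ge1$ whenever $A$ is adapted and increasing, $A_{-1}=0$, and $E[A_\infty-A_{k-1}|\cH_k]\le E[\xi|\cH_k]$ for all $k$. With $r=p/2$ and Doob's inequality, we obtain $\|(\sum_j(V_j^*\kappa_j)^2)^{1/2}\|_{L^p}\le C\delta$. Hence
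\[E\Big[V\sum_k\kappa_ko_k\Big]\le E\sum_kV_k^*\kappa_ko_k\le C\delta\sq o.\]
By duality and Lemma \ref{lem:drift},
\begin{equation}\label{eq:sumd}
\Big\|\sum_k|d_k|\Big\|_{L^{p'}}\le C\delta\sq o.
\end{equation}

From $k_0$ on, $G_k-\sum_{j<k}d_j$ is a martingale, and it is bounded by \eqref{eq:apriori}. Infinitely many $J(k)$ are good by Lemma \ref{lem:bad}, so its limit is $\nabla F(t)-\sum_jd_j$. Burkholder's inequality and \eqref{eq:sumd} thus bound the $L^{p'}$-norm of $(\sum_{k\ge k_0}|G_{k+1}-G_k|^2)^{1/2}$ by $C\|\nabla F(t)\|_{L^{p'}}+C\delta\sq o$. Next,
\[\Delta_{J(k)}\le4E\big[|G_{k+1}-G_k|\,\big|\,\lfloor t+u\rfloor_k,\lfloor u\rfloor_k,X\big]\quad\text{for }k\ge k_0,\]
so Stein's inequality transfers this bound to $\sq\Delta$. Finally, $J(0)=I_*$ with probability $1/4$. Therefore
\[|G_{I_*}|+\sq\Delta\le C\|\nabla F(t)\|_{L^{p'}}+C\delta\sq o.\]
For small $\delta$, Lemma \ref{lem:excess} and $\sq o<\infty$ let us absorb the last term. Thus $|G_{I_*}|+o_{I_*}\le C\|\nabla F(t)\|_{L^{p'}}$, and if $I_*$ is good the same bound holds for $N_{I_*}F$. By scaling, and by Lemma \ref{lem:bad} when $M_I>L$, we conclude that for every interval $I$ and every path outside $I$,
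\begin{equation}\label{eq:pointwise}
N_IF\le CU_I^{1/m}\,|I|^{\frac12+\frac1p}\Big(E_I\int_I|\nabla F|^{p'}dt\Big)^{1/p'}.
\end{equation}
Since $E_{0,x}U_{[0,\tau]}\le C$, H\"older's inequality completes the proof.
\end{proof}

By \eqref{eq:pointwise}, Theorem \ref{thm:bridge} remains true if the diffusion has a different coefficient after time $\tau$.

\section{The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:sup}}\label{sec:main}

It suffices to treat $p\ge5$, so that $p'<3/2$. Fix $q\in(1,p')$. Extend $a$ constantly in time outside $[0,T]$. Conditions (A) and (B) are preserved by mollification, and until the proof of Theorem \ref{thm:main} we assume that $a$ is smooth with bounded derivatives. Constants now depend only on $d,p,T,\lambda,\rho$ and $\sup|b|$.

\subsection{A gradient estimate and the Poincar\'e inequality}

\begin{lemma}\label{lem:grad}
For every cylinder function $F$ of the path on $[t,T]$,
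\[|\nabla_xE_{t,x}F|\le C\big\||F|+\|\nabla F\|_{p'}\big\|_{L^{3/2}(P_{t,x})}.\]
\end{lemma}

\begin{proof}
Let $t=0$ and fix $x_0$. Choose a smooth $\tilde a$ which equals $a$ on $[0,\rho/4]\times B_{\rho/4}(x_0)$ and satisfies $|\tilde a-a(0,x_0)|\le\delta_0\lambda$ everywhere. After a linear change of variables, the previous sections apply to $\tilde a$. For $\tau\le1\wedge\rho/4$, let $P_x^\tau$ be the law of the driftless diffusion from $x$ with matrix $\tilde a$ up to time $\tau$ and $a$ afterwards.

\emph{Step 1.} We show that
\begin{equation}\label{eq:hybrid}
|\nabla_xE_x^\tau F|\le C\tau^{-1/2}\big\||F|+\|\nabla F\|_{p'}\big\|_{L^{p'}(P_x^\tau)}.
\end{equation}
If $R$ is bounded and depends only on the path after time $\varepsilon\le\tau$, then
\begin{equation}\label{eq:late}
|\nabla_xE_x^\tau R|\le C\varepsilon^{-1/2}\|R\|_{L^q(P_x^\tau)}.
\end{equation}
To see this, scale to $\varepsilon=1$. For $s\in[0,1/2]$ and $|z-x|\le1$, Lemma \ref{lem:kernel} bounds $\Gamma(s,z;1,y)/\Gamma(0,x;1,y)$ by $Ce^{C|y-x|+C\eta|y-x|^2}$. For small $\eta$ this is bounded in $L^{q'}$. So \eqref{eq:late} follows from H\"older's inequality and the interior estimate.

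Fix $x$, and let $R_\varepsilon$ be $E_{[0,\varepsilon]}F$ with the starting point of the bridge frozen at $x$. By Theorem \ref{thm:bridge},
\[\|F-R_\varepsilon\|_{L^q(P_x^\tau)}\le C\varepsilon^{\frac12+\frac1p}\big\|\|\nabla F\|_{p'}\big\|_{L^{p'}(P_x^\tau)}.\]
We apply \eqref{eq:late} to $R_\tau$ and to the differences $R_{\varepsilon/2}-R_\varepsilon$ for $\varepsilon=2^{-i}\tau$. Summing gives \eqref{eq:hybrid}, provided that $\nabla E^\tau(F-R_\varepsilon)\to0$ at $x$. To check this, let $F_\varepsilon$ be $F$ evaluated on the path which is replaced by the constant $x$ on $[0,\varepsilon]$. Differentiating the stochastic flow shows that $\nabla E^\tau(F-F_\varepsilon)\to0$ at $x$. Moreover $\|F_\varepsilon-R_\varepsilon\|_{L^q}=o(\varepsilon^{1/2})$, so \eqref{eq:late} handles the rest.

\emph{Step 2.} We localize with cutoffs which are differentiable in the $L^p$ sense. Put
\[\Phi_\tau:=\tau^{-7}\sum_{j\ge1}2^{4j}\sum_A\Big|\frac1{|A|}\int_AX\,dt-\frac1{|\hat A|}\int_{\hat A}X\,dt\Big|^{16},\]
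where $A$ runs through the $2^j$ dyadic subintervals of $[0,\tau]$ of generation $j$, and $\hat A$ is the parent of $A$. Each difference is $O(\tau^{1/2}2^{-j/2})$ in every $L^k$, and its gradient is bounded by $C2^j/\tau$. Hence $\Phi_\tau=O(\tau)$ and $\|\nabla\Phi_\tau\|_{p'}=O(\tau^{-1/2})$ in every $L^k$, under each of the laws considered.

Let $\chi_\tau:=\vartheta(\Phi_\tau)$, with $\vartheta$ smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The event $\{\Phi_\tau>1\}$ has probability $O(\tau^k)$ for all $k$. So $1-\chi_\tau$ and $\|\nabla\chi_\tau\|_{p'}$ are $O(\tau)$ in every $L^k$. On $\{\Phi_\tau\le2\}$ the oscillation of $X$ on $[0,\tau]$ is at most $C\tau^{7/16}$, which is below $\rho/8$ for $\tau\le\tau_0$.

Put $\tau_i=2^{-i}\tau_0$, $\psi_0:=\chi_{\tau_0}$ and $\psi_i:=\chi_{\tau_i}-\chi_{\tau_{i-1}}$. For $|x-x_0|<\rho/8$, the function $\psi_i$ and its gradient vanish outside an event on which $P_{0,x}$ and $P_x^{\tau_i}$ coincide. Hence
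\[E_{0,x}F=\sum_{i\ge0}E_x^{\tau_i}[\psi_iF].\]
Integrate \eqref{eq:hybrid} along segments, and extend it to $\psi_iF$ by truncating the series for $\Phi_\tau$. By H\"older's inequality, the $i$-th term is locally Lipschitz, with gradient at most $C\tau_i^{1/2}$ times the norm in the statement of the lemma. That norm is continuous in $x$, and summation over $i$ gives the claim at $x_0$.
\end{proof}

\begin{lemma}\label{lem:poincare}
There is a constant $C_P$ such that $\mathrm{Var}_\mu F\le C_PE_\mu\|\nabla F\|_{p'}^2$ for all cylinder functions $F$.
\end{lemma}

\begin{proof}
Let $P=P_{0,x}$ and $F_t:=E_P[F|\cF_t]$. Then $F-F_t=\int_t^TZ\cdot dX$, where the bounded process $Z_t$ is the gradient of $z\mapsto E_{t,z}F$ at $X_t$, with the past frozen. We apply Lemma \ref{lem:grad} to $F-F_t$. The Girsanov densities between $P$ and $\mu$ on $[t,T]$ have bounded conditional moments of all orders, so H\"older's inequality gives
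\[|Z_t|^2\le CE_\mu\big[\|\nabla F\|_{p'}^2+|F-F_t|^2\,\big|\,\cF_t\big].\]
As $a$ and $b$ are bounded, $E_\mu|F-F_t|^2\le C\int_t^TE_\mu|Z_u|^2du$. Gronwall's lemma, applied backwards in time, yields $E_\mu|F-F_0|^2\le CE_\mu\|\nabla F\|_{p'}^2$.
\end{proof}

\subsection{From the Poincar\'e inequality to $T_2$}
The next implication is known on Riemannian manifolds \cite{Din}. We include a proof for our norm.

\begin{lemma}\label{lem:chi}
If $\nu=g\mu$ with $g$ bounded, then $\cW_{2,p}(\mu,\nu)^2\le4C_P\chi$, where $\chi:=\int(g-1)^2d\mu$.
\end{lemma}

\begin{proof}
Average the paths over $2^n$ equal time intervals, and convolve both image measures with a small Gaussian. This does not increase $\chi$, and it changes $C_P$ and $\cW_{2,p}$ arbitrarily little. So we may assume that $\mu$ has a density on a finite-dimensional space of step functions. For bounded Lipschitz $f$, the function $f_t(x):=\inf_y\{f(y)+\|x-y\|_p^2/(2t)\}$ satisfies $\partial_tf_t=-\frac12\|\nabla f_t\|_{p'}^2$ almost everywhere. Put $g_t:=g+(1-t)^2(1-g)\ge(1-t)^2$ and $e_t^2:=\int\|\nabla f_t\|_{p'}^2d\mu$. The Poincar\'e inequality gives
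\[\frac d{dt}\int f_tg_t\,d\mu\le-\tfrac12(1-t)^2e_t^2+2(1-t)e_t\sqrt{C_P\chi}\le2C_P\chi.\]
So $\int f_1d\nu-\int fd\mu\le2C_P\chi$, and Kantorovich duality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a$ be smooth and $H:=H(\nu|\mu)<\infty$. The density process $(R_t)$ of $\nu$ w.r.t.\ $\mu$ is a continuous martingale with $R_0=1$. Put $S:=\inf\{t:R_t\ge2\}\wedge T$ and $\nu':=R_S\mu$. Then $H=H(\nu|\nu')+H(\nu'|\mu)$. Since $(r-1)^2\le4(r\log r-r+1)$ on $[0,2]$,
\[E_\mu(R_S-1)^2\le4H\quad\text{and}\quad\nu'(S<T)=2\mu(S<T)\le8H.\]
By Lemma \ref{lem:chi}, $\cW_{2,p}(\mu,\nu')^2\le16C_PH$.

Let $\xi:=\sup_{t\in[S,T]}|X_t-X_S|$. As the coefficients are bounded, $E_\mu[e^{c\xi^2}|\cF_S]\le1+C1_{\{S<T\}}$ for some $c>0$. Hence $E_{\nu'}e^{c\xi^2}\le1+CH$. Jensen's inequality and the entropy inequality give
\[cE_{\nu'}\xi^2\le CH\quad\text{and}\quad cE_\nu\xi^2\le H(\nu|\nu')+\log E_{\nu'}e^{c\xi^2}\le CH.\]
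The path stopped at $S$ has the same law under $\nu$ and $\nu'$, and it is within uniform distance $\xi$ of $X$. So $\cW_{2,p}(\nu,\nu')^2\le CH$, and the triangle inequality gives $T_2(C)$.

Now let $a$ be general. For $\delta_0$ small in terms of $d$, the martingale problem is well posed, by perturbation of constant coefficients, localization and Girsanov's theorem \cite[Chapters 6 and 7]{SV}. The laws $\mu_n$ which belong to mollifications of $a$ are tight. By Krylov's estimate \cite[Chapter 2]{Kry}, every limit point solves the martingale problem for $(a,b)$, so $\mu_n\to\mu$ weakly. The $\mu_n$ satisfy $T_2(C)$ with a common constant, and this property passes to weak limits \cite[Lemma 2.2]{DGW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sup}]
Choose $p$ with $\vartheta:=4/(p+4)\le\varepsilon$. For every path, $\|\omega\|_\infty\le C\|\omega\|_p^{1-\vartheta}\|\omega\|_{C^{1/4}}^\vartheta$. The increments of $X$ are sub-Gaussian under $\mu$, so $E_\mu\exp(c\|X\|_{C^{1/4}}^2)<\infty$ for some $c>0$. The entropy inequality then gives $E_\nu\|X\|_{C^{1/4}}^2\le C(1+H)$, where $H=H(\nu|\mu)$. Applying H\"older's inequality under an optimal coupling for $\cW_{2,p}$, we get
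\[\cW_{2,\infty}(\mu,\nu)^2\le CH^{1-\vartheta}(1+H)^\vartheta\le C_\varepsilon(H^{1-\varepsilon}+H).\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aid} S.~Aida, Uniform positivity improving property, Sobolev inequalities, and spectral gaps, \emph{J. Funct. Anal.} 158 (1998).
\bibitem{AL} M.~Avellaneda and F.-H.~Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BMT} K.~Bahlali, S.~Mouchtabih and L.~Tangpi, Quadratic transportation inequalities for SDEs with measurable drift, arXiv:2003.03995.
\bibitem{Bar} M.~T.~Barlow, One dimensional stochastic differential equations with no strong solution, \emph{J. London Math. Soc.} 26 (1982).
\bibitem{BT} D.~Bartl and L.~Tangpi, Functional inequalities for forward and backward diffusions, arXiv:1910.00504.
\bibitem{BL} E.~Bayraktar and F.~R.~Lim, Adapted transport inequalities in continuous time, arXiv:2611.21815.
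\bibitem{BV} F.~Bolley and C.~Villani, Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities, \emph{Ann. Fac. Sci. Toulouse Math.} 14 (2005).
\bibitem{Caf} L.~Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, \emph{Ann. of Math.} 130 (1989).
\bibitem{CHL} M.~Capitaine, E.~P.~Hsu and M.~Ledoux, Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces, \emph{Electron. Comm. Probab.} 2 (1997).
\bibitem{CG} P.~Cattiaux and A.~Guillin, On quadratic transportation cost inequalities, \emph{J. Math. Pures Appl.} 86 (2006).
\bibitem{Din} Y.~Ding, A note on quadratic transportation and divergence inequality, \emph{Statist. Probab. Lett.} 100 (2015).
\bibitem{DGW} H.~Djellout, A.~Guillin and L.~Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, \emph{Ann. Probab.} 32 (2004).
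\bibitem{Esc} L.~Escauriaza, Bounds for the fundamental solutions of elliptic and parabolic equations in nondivergence form, \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{FK} E.~Fabes and C.~Kenig, Examples of singular parabolic measures and singular transition probability densities, \emph{Duke Math. J.} 48 (1981).
\bibitem{FS} C.~Fefferman and E.~M.~Stein, Some maximal inequalities, \emph{Amer. J. Math.} 93 (1971).
\bibitem{FKP} R.~Fefferman, C.~Kenig and J.~Pipher, The theory of weights and the Dirichlet problem for elliptic equations, \emph{Ann. of Math.} 134 (1991).
\bibitem{FU} D.~Feyel and A.~S.~\"Ust\"unel, Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space, \emph{Probab. Theory Related Fields} 128 (2004).
\bibitem{Gar} A.~M.~Garsia, \emph{Martingale Inequalities}, Benjamin, 1973.
\bibitem{Goz} N.~Gozlan, A characterization of dimension free concentration in terms of transportation inequalities, \emph{Ann. Probab.} 37 (2009).
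\bibitem{Kry} N.~V.~Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{Lie} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{LY} S.-L.~Lu and H.-T.~Yau, Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics, \emph{Comm. Math. Phys.} 156 (1993).
\bibitem{Mu} B.~Muckenhoupt, Hardy's inequality with weights, \emph{Studia Math.} 44 (1972).
\bibitem{Pal} S.~Pal, Concentration for multidimensional diffusions and their boundary local times, \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{Ste} E.~M.~Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.
\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{SYZ} Y.~Suo, C.~Yuan and S.-Q.~Zhang, TCI for SDEs with irregular drifts, arXiv:2007.14652.
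\bibitem{Tal} M.~Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996).
\bibitem{Ust} A.~S.~\"Ust\"unel, Transportation cost inequalities for diffusions under uniform distance, arXiv:1009.5251.
\end{thebibliography}

\end{document}
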